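# Transmission eigenvalues of a clamped obstacle in a thin plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transmission eigenvalue problem attached to the scattering of flexural waves by a clamped obstacle $D$. Four questions about it were listed as open in 2026. We answer them for all Lipschitz obstacles, in every dimension $d\ge2$. There are no complex eigenvalues. The real ones interlace strictly with the Neumann and Dirichlet eigenvalues of $D$, that is $\mu_j<k_j^2<\lambda_j$ for all $j$. They decrease strictly when the obstacle is enlarged. They are not monotone in its measure, although the ball minimizes the first one at given measure. Finally, the eigenfunctions are equidistributed in $D$ on average, so that surface-localized modes have density zero.

# Contents

1. Introduction
2. Structure of the spectrum
3. Comparison with the Dirichlet and Neumann eigenvalues
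4. Dependence on the obstacle
5. Localization of the eigenfunctions
6. Appendix: computations for the disk

# 1 Introduction

Consider an infinite Kirchhoff–Love plate which is clamped on a bounded region $D$. In time harmonic regime, the deflection $U$ satisfies $\Delta^2U-k^4U=0$ outside $D$, with $U=\partial_\nu U=0$ on $\partial D$ (see [2]). A scattered field is the sum of a propagating part, which solves the Helmholtz equation, and an evanescent part. Only the first one can be measured far from the obstacle.

Sampling methods reconstruct $D$ from such measurements. They are justified at the wave numbers $k$ for which no incident wave goes undetected. If an incident wave $v$ does go undetected, then its scattered field $w$ is purely evanescent, and

$$
\left|\begin{array}{ll}
\Delta v+k^2v=0&\text{in }D\\
\Delta w-k^2w=0&\text{in }D^e:=\mathbb R^d\setminus\overline D\\
v+w=0&\text{on }\partial D\\
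\partial_\nu v+\partial_\nu w=0&\text{on }\partial D.
\end{array}\right.\tag{1}
$$

Here $\nu$ is the unit normal pointing out of $D$. The physical case is $d=2$, but we allow any $d\ge2$. By an *obstacle* we mean a nonempty bounded open set $D$ with Lipschitz boundary such that $D^e$ is connected. The set $D$ itself may be disconnected.

We write $(\cdot,\cdot)_E$ and $\|\cdot\|_E$ for the inner product and the norm of $\mathrm L^2(E)$, and we omit the index when $E=\mathbb R^d$. The unitary Fourier transform of $f$ is $\hat f$. The volume of the unit ball is $\omega_d$.

**Definition 1.1.** *A number $k\in\mathbb C$ is a clamped transmission eigenvalue if (1) has a nonzero solution $(v,w)\in\mathrm H^1(D)\times\mathrm H^1(D^e)$. Its multiplicity is the dimension of the space of solutions.*

It is convenient to work with one unknown. Set $u=v$ and $\sigma=1$ in $D$, and set $u=-w$ and $\sigma=-1$ in $D^e$. The third line of (1) says that $u\in \mathrm H^1(\mathbb R^d)$. The three others say that $-\Delta u=k^2\sigma u$ in $\mathbb R^d$. Hence (1) is equivalent to

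$$
(\mathscr P)\quad\left|\begin{array}{l}
\text{Find }u\in\mathrm H^1(\mathbb R^d)\text{ such that}\\
(\nabla u,\nabla u')=k^2(\sigma u,u'),\qquad\forall u'\in\mathrm H^1(\mathbb R^d).
\end{array}\right.
$$

Nonzero solutions of $(\mathscr P)$ are called eigenfunctions. They belong to $\mathrm H^2(\mathbb R^d)$. Note that the weight $\sigma$ changes sign and does not decay, so the right hand side is neither positive nor compact.

Harris, Kleefeld and Lee [8] proved that planar obstacles have infinitely many real clamped transmission eigenvalues. They also began the comparison with the Neumann eigenvalues $0=\mu_1\le\mu_2\le\dots$ and the Dirichlet eigenvalues $\lambda_1\le\lambda_2\le\dots$ of $-\Delta$ in $D$. Four questions are stated as open in [15].

1. Do complex eigenvalues exist?
2. Does the interlacing with $\mu_j$ and $\lambda_j$, observed numerically, hold for all obstacles and all indices?
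3. Are the eigenvalues monotone with respect to the measure of $D$?
4. Do the eigenfunctions show spectral patterns, such as the surface localization found in [6] for penetrable media?

Since then, Qi, Harris and Kleefeld [13] have studied the first eigenpair in the plane. They proved in particular that the first eigenvalue decreases when the obstacle grows.

We treat the whole spectrum, with classical tools. The energy identity behind Theorem 2.1 is standard for problems with an indefinite weight [1]. The parametrization of §2.2 is the Birman–Schwinger principle, and a related device is used in [3]. Symmetrization of the first eigenvalue for an indefinite weight is known in population dynamics [4, 11]. We claim no novelty for that step, which is Proposition 4.2.

The paper is organized as follows. In Section 2, we show that the spectrum is real and we characterize it variationally. Section 3 contains the interlacing theorem and the Weyl law. The third and fourth questions are the subject of Sections 4 and 5. Explicit computations for the disk are gathered in the appendix.

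We shall use several times the unique continuation principle [9, Theorem 17.2.6] in the following form.

**Lemma 1.1.** *If $u\in \mathrm H^2(\mathbb R^d)$ satisfies $|\Delta u|\le C|u|$ a.e. and vanishes on a nonempty open set, then $u=0$. In particular, no eigenfunction vanishes on such a set.*

# 2 Structure of the spectrum

## 2.1 Absence of complex eigenvalues

**Theorem 2.1.** *Every clamped transmission eigenvalue is real and nonzero.*

*Proof.* Let $u$ be an eigenfunction. Taking $u'=u$ in $(\mathscr P)$ gives

$$\|\nabla u\|^2=k^2\big(\|u\|_D^2-\|u\|_{D^e}^2\big).\tag{2}$$

The left hand side is positive and the bracket is real. Thus $k^2\in\mathbb R\setminus\{0\}$.

Assume that $k^2<0$. Then $u$ is a square integrable solution of $\Delta u+|k|^2u=0$ in the connected set $D^e$. By Rellich's lemma [5], such a solution is zero. So the bracket in (2) is positive, which contradicts $k^2<0$. □

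Since only $k^2$ enters the problem, we assume from now on that $k>0$, and we set $\tau=k^2$.

## 2.2 Variational characterization

For $\tau>0$, equip $\mathrm H^1(\mathbb R^d)$ with the norm given by $\|u\|_\tau^2:=\|\nabla u\|^2+\tau\|u\|^2$. The quadratic form of $(\mathscr P)$ is

$$q_\tau(u):=\|\nabla u\|^2-\tau(\sigma u,u)=\|u\|_\tau^2-2\tau\|u\|_D^2.\tag{3}$$

Let $R:\mathrm H^1(\mathbb R^d)\to\mathrm L^2(D)$ be the restriction map, which is compact. Its adjoint for the norm $\|\cdot\|_\tau$ is $R^*f=(\tau-\Delta)^{-1}f$, where $f$ is extended by zero. We define

$$T_\tau:=2\tau R^*R,\qquad K_\tau:=2\tau RR^*.$$

These operators are compact, selfadjoint and nonnegative. They have the same nonzero eigenvalues, with the same multiplicities. The form $q_\tau$ is represented by $\mathrm{Id}-T_\tau$, so the solutions of $(\mathscr P)$ are the elements of $\ker(\mathrm{Id}-T_\tau)$.

The advantage of $K_\tau$ is that it acts on a fixed Hilbert space, with

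$$(K_\tau f,f)_D=\int_{\mathbb R^d}\frac{2\tau}{\tau+|\xi|^2}\,|\hat f(\xi)|^2\,d\xi .\tag{4}$$

In particular, it is injective. We denote its eigenvalues by $\beta_1(\tau)\ge\beta_2(\tau)\ge\dots>0$.

**Lemma 2.1.** *Each $\beta_j$ is continuous and strictly increasing on $(0;+\infty)$. Its limits at $0$ and $+\infty$ are $0$ and $2$.*

*Proof.* For $\tau<\tau'$ and $\xi\ne0$, we have

$$0<\frac{2\tau'}{\tau'+|\xi|^2}-\frac{2\tau}{\tau+|\xi|^2}\le\frac{2(\tau'-\tau)}{\tau'}.$$

The upper bound shows that $K_\tau$ is norm continuous, so $\beta_j$ is continuous. The lower bound gives $(K_{\tau'}f,f)_D>\beta_j(\tau)$ on the unit sphere of the span of the first $j$ eigenvectors of $K_\tau$. This sphere is compact, so the max-min principle yields $\beta_j(\tau')>\beta_j(\tau)$.

Next, split the integral (4) at $|\xi|=\delta$ and use $|\hat f|^2\le(2\pi)^{-d}|D|\,\|f\|_D^2$. We find

$$\beta_1(\tau)\le2\tau\delta^{-2}+2(2\pi)^{-d}\omega_d\delta^d|D|,\qquad\forall\delta>0.$$

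This gives the limit at $0$. Finally, $K_\tau\le2$, and $K_\tau\to2\,\mathrm{Id}$ strongly as $\tau\to+\infty$. The max-min principle, applied on any fixed space of dimension $j$, gives the second limit. □

**Theorem 2.2.** *For each $j\ge1$, the equation $\beta_j(\tau)=1$ has exactly one solution $\tau_j=\tau_j(D)$. The sequence $(\tau_j)$ is nondecreasing and tends to $+\infty$. The numbers $k_j:=\sqrt{\tau_j}$ are all the positive clamped transmission eigenvalues, repeated according to multiplicity.*

*Proof.* Existence and uniqueness follow from Lemma 2.1. The same lemma shows that $\tau_j\le\tau$ if and only if $\beta_j(\tau)\ge1$. For fixed $\tau$, the sequence $(\beta_j(\tau))_j$ is nonincreasing and tends to zero. This proves the second assertion. Finally,

$$\dim\ker(\mathrm{Id}-T_\tau)=\#\{j\,|\,\beta_j(\tau)=1\}=\#\{j\,|\,\tau_j=\tau\}.\qquad\square$$

The next proposition is a min-max principle which includes the cases of equality.

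**Proposition 2.1.** *Let $j\ge1$.*

*i) There is a subspace $E_j\subset \mathrm H^1(\mathbb R^d)$ of dimension $j$ on which $q_{\tau_j}\le0$. Every nonzero $u\in E_j$ with $q_{\tau_j}(u)=0$ is an eigenfunction.*

*ii) If $q_\tau\le0$ on a subspace $E$ of dimension $j$, then $\tau_j\le\tau$. If moreover $\tau_j=\tau$, then $E$ contains an eigenfunction associated with $\tau_j$.*

*Proof.* *i)* Take for $E_j$ the span of the first $j$ eigenvectors of $T_{\tau_j}$. Their eigenvalues are at least $1$. So $q_{\tau_j}\le0$ on $E_j$, with equality only on $\ker(\mathrm{Id}-T_{\tau_j})$.

*ii)* Choose $u\in E\setminus\{0\}$ orthogonal to the first $j-1$ eigenvectors of $T_\tau$. Then

$$0\ge q_\tau(u)\ge(1-\beta_j(\tau))\|u\|_\tau^2 .$$

Hence $\beta_j(\tau)\ge1$, that is $\tau_j\le\tau$. If $\tau_j=\tau$, both inequalities are equalities. Expanding $u$ in eigenvectors of $T_\tau$, we obtain $T_\tau u=u$. □

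# 3 Comparison with the Dirichlet and Neumann eigenvalues

## 3.1 Interlacing

**Theorem 3.1.** *For every obstacle $D$ and every $j\ge1$, there holds*

$$\mu_j<k_j^2<\lambda_j .$$

*Proof.* ⋆ *Upper bound.* Let $E$ be the span of the first $j$ Dirichlet eigenfunctions, extended by zero. On $E$, we have

$$q_{\lambda_j}(u)=\|\nabla u\|_D^2-\lambda_j\|u\|_D^2\le0 .$$

By Lemma 1.1, the space $E$ contains no eigenfunction of $(\mathscr P)$. Proposition 2.1 *ii)* gives $\tau_j<\lambda_j$.

⋆ *Lower bound.* For $u\in E_j\setminus\{0\}$, write

$$\|\nabla u\|_D^2-\tau_j\|u\|_D^2=q_{\tau_j}(u)-\big(\|\nabla u\|_{D^e}^2+\tau_j\|u\|_{D^e}^2\big).\tag{5}$$

The right hand side is nonpositive. It can vanish only if $q_{\tau_j}(u)=0$ and $u=0$ in $D^e$. This is excluded by Proposition 2.1 *i)* and Lemma 1.1.

Therefore (5) is negative. In particular, restriction to $D$ is injective on $E_j$. Its range is a subspace of $\mathrm H^1(D)$ of dimension $j$ on which the Rayleigh quotient is less than $\tau_j$. The min-max principle gives $\mu_j<\tau_j$. □

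⋄ EXAMPLE. Let us show that, in the plane, no index can be shifted in Theorem 3.1. For the unit disk $B$, we check in the appendix that

$$\tau_1(B)<\mu_2(B),\qquad\tau_2(B)>\lambda_1(B).\tag{6}$$

Fix $j$ and let $D$ be a union of $j$ unit disks which are far from each other. Then $\mu_{j+1}(D)=\mu_2(B)$ and $\lambda_j(D)=\lambda_1(B)$.

The kernel of $(\tau-\Delta)^{-1}$ tends to zero at infinity. So, as the disks move apart, $K_\tau$ converges in norm to the direct sum of $j$ copies of the operator of $B$. By (6), we eventually have $\beta_j(\mu_2(B))>1$ and $\beta_{j+1}(\lambda_1(B))<1$. In other words,

$$k_j^2(D)<\mu_{j+1}(D),\qquad k_{j+1}^2(D)>\lambda_j(D).$$

## 3.2 Weyl law

On a bounded Lipschitz set, the Weyl law holds for both the Dirichlet and the Neumann Laplacian (see for example [12]). This means that $\lambda_j^{d/2}/j$ and $\mu_j^{d/2}/j$ both tend to $(2\pi)^d/(\omega_d|D|)$. From Theorem 3.1 we deduce the following result.

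**Corollary 3.1.** *For every obstacle, $\displaystyle\lim_{j\to+\infty}\frac{k_j^d}{j}=\frac{(2\pi)^d}{\omega_d|D|}$.*

# 4 Dependence on the obstacle

## 4.1 Monotonicity with respect to inclusion

**Theorem 4.1.** *Let $D\subsetneq D'$ be two obstacles. Then $k_j(D')<k_j(D)$ for all $j\ge1$.*

*Proof.* Set $\tau=\tau_j(D)$ and let $q'_\tau$ be the form associated with $D'$. On the space $E_j$ associated with $D$, we have

$$q'_\tau(u)=q_\tau(u)-2\tau\|u\|^2_{D'\setminus D}\le0 .$$

Thus $\tau_j(D')\le\tau$. In case of equality, $E_j$ contains an eigenfunction $u$ for $D'$. Since $q'_\tau(u)=0$, this function vanishes on $D'\setminus\overline D$. That open set is nonempty, because $D$ is the interior of its closure. This contradicts Lemma 1.1. □

## 4.2 Obstacles of prescribed measure

Inclusion cannot be replaced by an inequality between measures. The reason is that thin obstacles have large eigenvalues.

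**Proposition 4.1.** *If $D$ is contained in a slab of width $h$, then $k_1(D)\ge\pi/(2h)$. Consequently, for every obstacle $D$ and every $j$, there is a smooth convex obstacle $D'$ such that $|D'|>|D|$ and $k_j(D')>k_j(D)$.*

*Proof.* We may assume that the slab is $\{|x_1|<h/2\}$. Set $k=\pi/(2h)$ and

$$\varphi(t):=\begin{cases}\cos(kt)&\text{for }|t|\le h/2\\ 2^{-1/2}e^{-k(|t|-h/2)}&\text{for }|t|>h/2.\end{cases}$$

Since $kh/2=\pi/4$, this positive function is of class $\mathscr C^1$. The function $g:=\varphi'/\varphi$ is bounded and Lipschitz. It satisfies $g'+g^2=-k^2\sigma_h$, where $\sigma_h=1$ in the slab and $\sigma_h=-1$ outside.

We have $\sigma\le\sigma_h$. An integration by parts gives, for all $u\in \mathrm H^1(\mathbb R^d)$,

$$q_{k^2}(u)\ge\|\partial_1u\|^2-k^2(\sigma_hu,u)=\|\partial_1u-g(x_1)u\|^2\ge0 .$$

Hence $\beta_1(k^2)\le1$, that is $k_1\ge k$. For the last assertion, take for $D'$ a sufficiently thin ellipsoid of volume $2|D|$. □

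What remains true is a sharp one-sided bound.

**Proposition 4.2.** *Let $B$ be a ball with $|B|=|D|$. Then $k_1(D)\ge k_1(B)$, with equality only if $D$ is a ball.*

*Proof.* Set $\tau=\tau_1(D)$. The convolution kernel $G$ of $2\tau(\tau-\Delta)^{-1}$ is positive, radial and strictly decreasing [10, Theorem 6.23]. Thus the quadratic form of $K_\tau$ has a normalized maximizer $f\ge0$, and $f=K_\tau f>0$ in $D$.

The symmetric decreasing rearrangement $f^*$ is supported in $B$, which we center at the origin. Riesz's inequality gives

$$1=(G*f,f)\le(G*f^*,f^*)\le\beta_1(\tau;B).$$

So $\tau_1(B)\le\tau$. If $\tau_1(B)=\tau$, there is equality in Riesz's inequality. For a strictly decreasing kernel, this forces $f$ to be a translate of $f^*$ [10, Theorem 3.9]. Then $D$ coincides with a ball up to a null set. Being Lipschitz, it is a ball. □

**Corollary 4.1.** *An obstacle which has the same clamped transmission eigenvalues as a ball, with multiplicities, is a translate of that ball.*

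*Proof.* By Corollary 3.1, the two sets have the same measure. We are then in the case of equality of Proposition 4.2. □

# 5 Localization of the eigenfunctions

Choose real eigenfunctions $u_j$ associated with $k_j$ such that

$$\|u_j\|=1,\qquad(\nabla u_i,\nabla u_j)=0\quad\text{for }i\ne j.$$

For distinct eigenvalues, the orthogonality follows from $(\mathscr P)$. Within an eigenspace, we take any basis with this property. Below, $C$ denotes constants which depend only on $D$.

## 5.1 Outside the obstacle

Let $\delta(x):=\operatorname{dist}(x,D)$. The evanescent component lives in a layer of width $1/k_j$, and it carries a vanishing part of the mass.

**Proposition 5.1.** *We have $\|e^{k_j\delta/2}u_j\|_{D^e}\le2\|u_j\|_{D^e}\le Ck_j^{-1/4}$.*

*Proof.* We drop the index $j$.

⋆ *Decay.* For $M>0$, set $\theta=e^{k\min(\delta,M)/2}-1$. This function vanishes in $D$ and satisfies $|\nabla\theta|\le k(1+\theta)/2$. Testing $(\mathscr P)$ with $\theta^2u$, we find

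$$\|\nabla(\theta u)\|^2+k^2\|\theta u\|^2=\|u\nabla\theta\|^2\le\frac{k^2}4\|(1+\theta)u\|_{D^e}^2 .$$

Thus $2\|\theta u\|\le\|u\|_{D^e}+\|\theta u\|$, and so $\|(1+\theta)u\|_{D^e}\le2\|u\|_{D^e}$. Letting $M\to+\infty$ gives the first inequality.

⋆ *Trace of $u$.* As $D$ is Lipschitz, there is a field $X\in\mathscr C_0^\infty(\mathbb R^d;\mathbb R^d)$ such that $X\cdot\nu\ge1$ a.e. on $\partial D$ [7, Lemma 1.5.1.9]. Multiply $-\Delta u=k^2\sigma u$ by $X\cdot\nabla u$ and integrate. Since $\sigma$ jumps by $2$ across $\partial D$, we obtain

$$k^2\int_{\partial D}X\cdot\nu\,u^2=\int_{\mathbb R^d}\Big(\sum_{i,l}\partial_iX_l\,\partial_iu\,\partial_lu+\frac{\operatorname{div}X}{2}\,\big(k^2\sigma u^2-|\nabla u|^2\big)\Big).$$

By (2), we have $\|\nabla u\|\le k$. We deduce that $\|u\|_{\partial D}\le C$.

⋆ *Exterior mass.* The equation gives $\|\nabla^2u\|=\|\Delta u\|=k^2$. Apply the divergence theorem to $|\nabla u|^2X$ in $D$, and recall that $k\ge k_1>0$. This yields

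$$\|\nabla u\|_{\partial D}^2\le C\|\nabla u\|\big(\|\nabla u\|+\|\nabla^2u\|\big)\le Ck^3.$$

Green's formula in $D^e$ now gives

$$\|\nabla u\|_{D^e}^2+k^2\|u\|^2_{D^e}=-\int_{\partial D}u\,\partial_\nu u\le Ck^{3/2},$$

which is the second inequality. □

## 5.2 Inside the obstacle

We say that an infinite subsequence $(u_j)_{j\in\mathscr J}$ is *surface-localized* if $\|u_j\|_E\to0$ along $\mathscr J$ for every compact set $E\subset D$. Such subsequences exist for the disk, as we show in the appendix. The next theorem says that they are always exceptional.

**Theorem 5.1.** *For every measurable set $E\subset D$,*

$$\lim_{N\to+\infty}\frac1N\sum_{j=1}^N\|u_j\|_E^2=\frac{|E|}{|D|}.\tag{7}$$

*In particular, the indices of a surface-localized subsequence form a set of density zero.*

*Proof.* The $u_j$ need not be orthogonal in $\mathrm L^2$. We first compare them with the functions $e_j$ defined by

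$$\hat e_j:=|\xi|\hat u_j/\|\nabla u_j\|,$$

which are orthonormal. Set $\varepsilon_j:=\|u_j\|_{D^e}$. By Proposition 5.1, $\varepsilon_j\to0$.

The equation reads $(-\Delta-k_j^2)u_j=-2k_j^2\,1_{D^e}u_j$. Since $|t-1|\le|t^2-1|$ for $t\ge0$, it implies

$$\big\|(|\xi|/k_j-1)\hat u_j\big\|\le2\varepsilon_j .\tag{8}$$

In particular, $\|\nabla u_j\|/k_j$ differs from $1$ by at most $2\varepsilon_j$. Hence $\|e_j-u_j\|\le4\varepsilon_j$.

Fix $\eta>0$, and let $P_N$ be the projector onto the frequencies $|\xi|\le(1+\eta)k_N$. For $j\le N$, estimate (8) gives $\|u_j-P_Nu_j\|\le2\varepsilon_j/\eta$. Therefore

$$\|u_j-P_Ne_j\|\le(4+2/\eta)\,\varepsilon_j.\tag{9}$$

By orthonormality, the sum below is at most the square of the Hilbert–Schmidt norm of $1_EP_N$:

$$\sum_{j=1}^N\|P_Ne_j\|_E^2\le(2\pi)^{-d}\omega_d(1+\eta)^dk_N^d\,|E| .$$

Combine this with (9) and Corollary 3.1, then let $\eta\to0$. We obtain

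$$\limsup_{N\to+\infty}\frac1N\sum_{j=1}^N\|u_j\|_E^2\le\frac{|E|}{|D|}.$$

The same bound holds for $D\setminus E$. Since $\|u_j\|_D^2=1-\varepsilon_j^2\to1$, the two bounds together prove (7).

Finally, let $(u_j)_{j\in\mathscr J}$ be surface-localized, and set $D_h:=\{x\in D\,|\,\operatorname{dist}(x,\partial D)<h\}$. Then $\|u_j\|_{D_h}\to1$ along $\mathscr J$. By (7), the upper density of $\mathscr J$ is at most $|D_h|/|D|$. This quantity tends to zero with $h$. □

# 6 Appendix: computations for the disk

Let $D=B$ be the unit disk. We denote by $J_m$ and $\mathrm K_m$ the Bessel and Macdonald functions, and by $z_m$ the first positive zero of $J_m$. Their properties used below can be found in [14].

An eigenfunction with angular dependence $\cos(m\theta)$ or $\sin(m\theta)$ has a radial part proportional to $J_m(kr)$ in $B$ and to $\mathrm K_m(kr)$ outside. With the recurrence relations, the matching condition at $r=1$ becomes

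$$F_m(k):=J_{m-1}(k)\,\mathrm K_m(k)+J_m(k)\,\mathrm K_{m-1}(k)=0 .$$

⋆ *Case $m\ge1$.* The function $F_m$ is positive on $(0;z_{m-1}]$ and negative at $z_m$. Its first zero $\kappa_m$ therefore lies in $(z_{m-1};z_m)$.

⋆ *Case $m=0$.* We have $F_0=J_0\mathrm K_1-J_1\mathrm K_0$. On $(0;z_0)$, the quotient $J_1/J_0$ increases from $0$ to $+\infty$. The quotient $\mathrm K_1/\mathrm K_0=-(\ln \mathrm K_0)'$ is positive. It is decreasing, because $\mathrm K_0(k)=\int_0^\infty e^{-k\cosh t}\,dt$ is log-convex. So $F_0$ has exactly one zero in $(0;z_0]$.

⋆ *Proof of (6).* The two cases show that there is exactly one eigenvalue in $(0;z_0]$, and that it is simple. Hence $\tau_2(B)>z_0^2=\lambda_1(B)$.

Next, the function

$$\sqrt k\,e^k\,\mathrm K_0(k)=\int_0^\infty e^{-s}(2s+s^2/k)^{-1/2}\,ds$$

is increasing. This gives $\mathrm K_1/\mathrm K_0\le1+1/(2k)$. The number $k=\sqrt{\mu_2(B)}=1.84\ldots$ is the first zero of $J_1'=J_0-J_1/k$, and it is less than $z_0$. At this point,

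$$J_1/J_0=k>1+1/(2k)\ge \mathrm K_1/\mathrm K_0 .$$

Thus $\tau_1(B)<\mu_2(B)$.

⋆ *Surface-localized modes.* Let $u$ be a normalized eigenfunction of angular order $m\ge1$ associated with $\kappa_m$. By (2),

$$m^2\int_B r^{-2}u^2\le\|\nabla u\|^2\le\kappa_m^2\|u\|_B^2,\qquad\text{so}\qquad\int_B(r^{-2}-1)\,u^2\le\frac{z_m^2}{m^2}-1 .$$

Since $z_m/m\to1$, these eigenfunctions are surface-localized as $m\to+\infty$.
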